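\documentclass[]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{A simulation theorem for periodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every effective subshift can be simulated by a tiling system with one more
dimension, but the classical simulations have no periodic tiling. We prove that
the simulation can be made open, with periodic tilings lying densely above any
prescribed recursively enumerable set of periodic configurations, and above no
other configuration. It follows that the subshifts simulated by tiling systems
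with dense periodic tilings are exactly the effective subshifts that contain a
dense recursively enumerable set of periodic configurations.
\end{abstract}

\section*{Introduction}

Wang \cite{Wang} hoped that every tiling system with a tiling would have a
periodic one. Berger \cite{Berger} refuted this, and most of what we know about
the computational power of tilings has been built on aperiodic constructions
since. The central result is the \emph{simulation theorem} of Hochman
\cite{Hochman09}, sharpened by Aubrun and Sablik \cite{AS} and by Durand,
Romashchenko and Shen \cite{DRS}: any recursively enumerable list of constraints
in dimension $d$ can be enforced by finitely many constraints in dimension $d+1$.
Its proofs rely on an infinite hierarchy of computation zones, which leaves no
room for a periodic tiling.

Periodic tilings compute too. Jeandel and Vanier \cite{JV10,JV15} showed that
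the sets of periods of tiling systems are the sets whose unary encoding is in
$\mathbf{NP}$. This describes the sizes of periodic tilings. It leaves open which
configurations they can carry, and which other tilings they approximate. The
second point matters most for systems in which every pattern of a tiling also
occurs in a periodic tiling. These are the systems that behave as Wang hoped,
and his algorithm decides which of their patterns extend to a tiling.

In this article we prove a simulation theorem that controls the periodic
tilings. One chooses the subshift $Y$ to be simulated and a set $P$ of periodic
configurations of $Y$, subject only to the necessary conditions of invariance and
enumerability. The periodic tilings then project exactly onto $P$, and
approximate every tiling that projects into the closure of $P$. As a consequence
we characterize the subshifts that arise from systems with dense periodic
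tilings. One additional dimension is enough, which is optimal since effective
subshifts need not be sofic.

The closest earlier result is due to Durand and Romashchenko \cite{DR}, who
proved that simulations can preserve minimality and quasiperiodicity.
Crumi\`ere, Sablik and Schraudner \cite{CSS} use a periodic configuration of $Y$
for another purpose, to obtain a more efficient simulation. We use the simulation
theorem as a black box, and borrow from \cite{JV10} the idea of cutting an
aperiodic tiling by walls and running a machine between them. The new problem is
to approximate \emph{all} tilings, including those with infinite cells, whose
content need not come from any real computation.

There is a parallel with group theory. In the dictionary of \cite{JV19}, the
simulation theorem plays the role of Higman's embedding theorem. Density of
periodic points is the natural counterpart of residual finiteness, so our
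characterization is a residually finite Higman theorem for subshifts. For groups,
Rauzy \cite{Rauzy} showed that residual finiteness and a decidable word problem
do not suffice for such an embedding. We will meet the same phenomenon here.

\section{Tilings, periodicity and rulings}\label{S:rul}

A \emph{subshift} $Y\subset A^{\ZZ^d}$, with $A$ finite, is the set of
configurations avoiding a list of finite patterns. It is \emph{effective} if the
list can be taken recursively enumerable (r.e.). If the list is finite we speak of
a \emph{tiling system} and of its \emph{tilings}, and we identify the system with
its set of tilings. Subshifts are non-empty and carry the product topology. A
subshift is \emph{transitive} if any two of its patterns occur in a common
configuration.

A configuration is \emph{periodic} if it is invariant under $p\ZZ^d$ for some
$p\geq1$. It is then described by $p$ and its restriction to $[0,p)^d$. A set of
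periodic configurations is r.e.\ if the set of descriptions of its elements is. We
write $\Per(X)$ for the set of periodic tilings of $X$.

A set $M\subset\ZZ$ \emph{cuts} $\ZZ$ into intervals, with one cut between $s-1$
and $s$ for each $s\in M$. We will need the usual diagonal signal that divides a
strip into squares, together with a precise account of what it does in strips of
infinite width.

A \emph{ruling} of an interval $I\subset\ZZ$, finite or not, consists of a set
$M\subset\ZZ$ of \emph{marks} and a map $c:I\times\ZZ\to\{0,1\}$ such that:
\begin{itemize}
\item if $s\in M$, then $c(i,s)=1$, and $c(i,s-1)=1$ exactly when $i=\max I$;
\item if $s\notin M$, then $c(i,s)=0$ when $i=\min I$, and $c(i,s)=c(i-1,s-1)$
otherwise;
\item $c(i,s)$ is non-decreasing in $i$, and equals $1$ when $i=\max I$.
\end{itemize}

\begin{lemma}\label{ruling}
\begin{enumerate}[i)]
\item If $|I|=h$ is finite, the rulings of $I$ are the pairs in which $M$ is a
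coset of $h\ZZ$ and
\[
c(i,s)=1\iff i-\min I\ \geq\ s-\max\{t\in M: t\leq s\}.
\]
\item A ruling of an infinite interval has at most one mark. Every infinite
interval has a ruling without marks.
\item Let $(M,c)$ be a ruling of an infinite interval $I$ whose finite endpoint
and mark, when they exist, lie in $(-n,n)$, where $n\geq 1$. For every
$m\geq10n$, the interval $I\cap[-m,m)$ has a ruling $(M',c')$ such that $c'=c$ on
$(I\cap[-n,n])\times[-n,n]$, $M\subset M'$, and $|s|\geq m/4$ for all
$s\in M'\setminus M$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) If $h$ consecutive rows had no mark, the value $0$ would travel along a
diagonal from $\min I$ to $\max I$, which is forbidden. So there are marks
arbitrarily far in both directions, and the rules give the formula for $c$. In the
row below a mark, $c=1$ only at $\max I$, so consecutive marks are at distance
$h$. Conversely these pairs satisfy the rules.

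ii) If $s$ and $s+g$ are consecutive marks, choose $i$ with $[i,i+g]\subset I$.
Then $c(i+g-1,s+g-1)=c(i,s)=1$ although $i+g-1\neq\max I$, a contradiction. For a
ruling without marks, take $c=1$ if $I$ has a maximum and $c=0$ otherwise.

iii) Let $I'=I\cap[-m,m)$ and $h=|I'|\geq 9m/10$. Suppose first that $M=\{s_0\}$.
Following diagonals, we see that for $s\geq s_0$ we have $c(i,s)=1$ exactly when
$i+s_0-s\in I$, and for $s<s_0$ exactly when $i+s_0-s\notin I$. The ruling of $I'$
with marks $s_0+h\ZZ$ obeys the same description on $[-n,n]^2$.

Now suppose that $M=\emptyset$, so that $c$ is constant on diagonals. If $I$ has a
minimum then $c=0$, and if it has a maximum then $c=1$. In both cases take
$M'=-\lfloor h/2\rfloor+h\ZZ$. If $I=\ZZ$, then $c$ is a non-decreasing function
of $i-s$, so on $[-n,n]^2$ it is the indicator of $i-s\geq e$ for some
$|e|\leq2n+1$. Take $M'=-m-e+2m\ZZ$.
\end{proof}

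Marks allow us to compare the widths of two strips. A \emph{comparison} from $M$
to $M'$ is a map $\kappa:\ZZ\to\{0,1,2\}$ such that
\[
\kappa(s)\leq\kappa(s-1)+\mathbf 1_M(s)\ \text{ for all }s,\qquad
\kappa(s-1)=2\text{ and }\kappa(s)=0\ \text{ for }s\in M'.
\]
The \emph{greedy rule} sets $\kappa(s)=0$ on $M'$ and
$\kappa(s)=\min(2,\kappa(s-1)+\mathbf 1_M(s))$ elsewhere.

\begin{lemma}\label{comp}
Let $M$ and $M'$ be the marks of rulings of $I$ and $I'$.
\begin{enumerate}[i)]
\item If there is a comparison from $M$ to $M'$ and $I'$ is finite, then
$|I|<|I'|$.
\item There is a comparison if $M'=\emptyset$, or if $3|I|\leq|I'|<\infty$.
\item If $I$ and $I'$ are finite, any comparison agrees on any given finite
interval with a periodic comparison.
\end{enumerate}
\end{lemma}

\begin{proof}
A comparison forces two marks of $M$ to lie strictly between any two consecutive
marks of $M'$, which gives i). For ii), take $\kappa=0$ in the first case and use
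the greedy rule in the second. For iii), choose marks $s_1,s_2\in M'$ that
surround the interval, with $s_2-s_1$ a multiple of $|I|$, and repeat the
restriction of $\kappa$ to $[s_1,s_2)$.
\end{proof}

\section{Turing machines in a slab}\label{S:TM}

Let $P\subset A^{\ZZ^d}$ be a translation invariant r.e.\ set of periodic
configurations. We describe a \emph{checker} for $P$. It works on
$\ZZ^d\times[0,h)$, where the last coordinate $t$ is time, and reads the letter
$y(v)$ of an input $y\in A^{\ZZ^d}$ at each site $(v,t)$. In the row $t=0$, the
sites of one coset of $h\ZZ^d$ are designated as \emph{corners}.

Each site holds a bit $\beta$, letters $y_1,\dots,y_d\in A$, and a cell of a
Turing machine with a $d$-dimensional tape. There are three kinds of constraints.
\begin{itemize}
\item \emph{Transition constraints.} The bit $\beta$ is the same at neighboring
sites of a row, and is non-increasing in $t$. We have
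$y_i(v,t+1)=y_i(v+e_i,t)$ if $\beta=1$ in row $t$, and $y_i(v,t+1)=y_i(v,t)$
otherwise. Every head performs one step of the machine from one row to the next.
\item \emph{Initial constraints.} In the first row $\beta=1$, each $y_i$ equals
$y$, the work tape is blank, and there is a head, in the initial state, exactly at
the corners.
\item \emph{Final constraints.} In the last row $\beta=0$, each $y_i$ equals $y$,
and every head is in the accepting state.
\end{itemize}
The machine is deterministic and can read $y$ and $\beta$. Started at $v_0$, it
moves in direction $e_1$ as long as $\beta=1$, and so measures the number $p$ of
rows where $\beta=1$. It then reads $y$ on $v_0+[0,p)^d$ and waits for this
description to appear in the enumeration of $P$. If this happens, it enters the
accepting state and remains there. It never leaves $v_0+\NN^d$.

\begin{lemma}\label{checker}
If all the constraints can be satisfied on input $y$, then $y\in P$. If $y\in P$,
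then for all large enough $h$ and every choice of corners, they have a solution
that is periodic in $v$.
\end{lemma}

\begin{proof}
A head makes fewer than $h$ steps, so it stays in $v_0+[0,h)^d$ and never meets
another head. In the last row $y_i(v)=y(v+pe_i)$. The final constraints thus say
that $y$ is invariant under $p\ZZ^d$ and that a translate of $y$ belongs to $P$.

Conversely, let $p$ be a period of $y\in P$. The machine accepts each of the
finitely many translates of $y$, hence accepts them all within a bounded time. For
large $h$ this gives a solution invariant under $ph\ZZ^d$.
\end{proof}

\section{Simulating subshifts with tilings}

\begin{definition}
Let $D>d$. A tiling system $X\subset T^{\ZZ^D}$ \emph{simulates}
$Y\subset A^{\ZZ^d}$ if there is a map $\theta:T\to A$ such that, for $x\in X$,
the configuration $\theta\circ x$ depends only on the first $d$ coordinates, and
the resulting map $\pi:X\to A^{\ZZ^d}$ has image $Y$.
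\end{definition}

We rely on the following form of the simulation theorem.

\begin{theorem}[\cite{AS,DRS}]\label{simul}
Every effective subshift of dimension $d$ is simulated by a tiling system of
dimension $d+1$.
\end{theorem}

In any simulation, $Y$ is effective and $\pi(\Per(X))$ is a translation invariant
r.e.\ set of periodic configurations of $Y$. Our main result shows that there is no
other restriction.

\begin{theorem}\label{main}
Let $Y\subset A^{\ZZ^d}$ be an effective subshift, and let $P\subset Y$ be a
translation invariant r.e.\ set of periodic configurations. Then $Y$ is simulated
by a tiling system $X$ of dimension $d+1$ such that:
\begin{enumerate}[a)]
\item the map $\pi:X\to Y$ is open;
\item $\pi(\Per(X))=P$;
\item for every $y\in P$, periodic tilings are dense in $\pi^{-1}(y)$.
\end{enumerate}
In particular $\overline{\Per(X)}=\pi^{-1}(\overline P)$.
\end{theorem}

We prove this theorem in the next section, and deduce the characterization of
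systems with dense periodic tilings in section~\ref{S:dense}.

\section{Open simulations and periodic tilings}

Let $D=d+1$. It is convenient to slant the direction along which the simulated
configuration is constant. Put $u=(1,\dots,1)$ and
\[
\rho(z)=(z_1-z_D,\dots,z_d-z_D).
\]
For each $j$, the map $z\mapsto(\rho(z),z_j)$ is an automorphism of $\ZZ^D$. We
may therefore work with tilings $x$ such that $\theta\circ x=y\circ\rho$, and we
say that such a tiling lies \emph{above} $y$.

Theorem~\ref{simul} gives, in these coordinates, a tiling system $S$ whose tilings
lie above exactly the elements of $Y$. After taking a product with an aperiodic
system \cite{Berger} and recoding by blocks, we may assume that $S$ has no periodic
tiling and that its rules involve only pairs of adjacent sites.

The system $X$ has the following components.

\begin{itemize}
\item \textbf{Letters.} Each site carries a letter of $A$, which is constant in
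direction $u$. This component is $y\circ\rho$ for some $y\in A^{\ZZ^d}$.

\item \textbf{Walls.} For each $j\leq D$ there is a set $L_j\subset\ZZ$ of
\emph{walls}, each bearing an arrow $\leftarrow$ or $\rightarrow$. The intervals
into which $L_j$ cuts $\ZZ$ are the \emph{$j$-gaps}. The \emph{slab} of a $j$-gap
$I$ is $\{z:z_j\in I\}$. The left or right end of a gap is \emph{locked} if there
is a wall at this end and its arrow points into the gap. Otherwise it is
\emph{unlocked}; in particular an end at infinity is unlocked.

\item \textbf{Rulings.} Every $j$-gap $I$ has, for each $k\neq j$, a ruling with
marks $M_{I,k}$, drawn in the coordinates $(z_j,z_k)$. The intervals into which
$M_{I,k}$ cuts $\ZZ$ are the \emph{$k$-segments} of $I$. A \emph{cell} of the slab
is the product of $I$ with one $k$-segment for each $k\neq j$. A wall whose arrow
points from $I$ to $I'$ carries, for each $k\neq j$, a comparison from $M_{I,k}$ to
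$M_{I',k}$.

\item \textbf{Components $S_j$.} For each $j$, every site carries a tile of $S$
that projects to the letter of the site. The rules of $S$ are imposed on adjacent
sites lying in the same cell of the slab of a $j$-gap.

\item \textbf{Flags.} Every $k$-segment of a $j$-gap $I$ has a flag $0$, $1$ or
$2$. A segment that follows a segment with flag $2$ has flag $1$. Moreover $I$
gives each wall $s\in L_k$ a \emph{label}, which is either blank or the name (left
or right) of an unlocked end of $I$. The label cannot be blank if $s$ belongs to a
$k$-segment with flag $1$. A site $z$ of the slab is \emph{idle} if, for some
$k\neq j$, the $k$-segment containing $z_k$ has a non-zero flag.

\item \textbf{Components $C_j$.} The slab of every $j$-gap $I$ carries the symbols
of the checker, with $\rho(z)$ as position and $z_j$ as time. The corners are the
sites with $z_j=\min I$ and $z_k\in M_{I,k}$ for all $k\neq j$. Fix $R\geq1$ such
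that each constraint of the checker is attached to a site $z$ and involves only
sites of the slab within distance $R$ of $z$, in the maximum norm. Such a
constraint is \emph{dropped} if the slab has an idle site within distance $R$ of
$z$. In addition, the initial constraints are dropped if the left end of $I$ is
unlocked, and the final constraints if its right end is unlocked.
\end{itemize}

All of this is expressed by local rules. Data that depend on only one or two
coordinates are copied in the other directions, and marks, flags and labels are
copied across the gap. A label naming an end is checked at the wall at that end, if
there is one. When $I$ is finite, its corners are mapped by $\rho$ onto a coset of
$|I|\ZZ^d$, as section~\ref{S:TM} requires.

The idea is as follows. A slab can be excused from checking $y$ by pointing to a
wider one, either a parallel slab (with an arrow) or a transverse slab (with a
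flag). So either some slab has no excuse, or there are arbitrarily large cells.
This is the first lemma. On the other hand, no finite pattern prevents a slab from
being excused somewhere out of sight. This is the second.

\begin{lemma}\label{sound}
If $x\in X$ lies above $y$, then $y\in Y$. If $x$ is periodic, then $y\in P$.
\end{lemma}

\begin{proof}
Suppose first that, for some $j$, there is an infinite $j$-gap or there are
arbitrarily long ones. Let $B\subset\ZZ^D$ be a cube of side $n$, and choose a
$j$-gap $I$ with $|I|\geq Dn$. There are $(D-1)n+1$ consecutive integers $t$ such
that $B+tu$ lies in the slab of $I$. For each $k\neq j$, the marks $M_{I,k}$ split
$B+tu$ for at most $n-1$ of these values, by Lemma~\ref{ruling}. Hence some $B+tu$
lies within a single cell. The letters are constant in direction $u$, so component
$S_j$ provides a pattern on $B$ that obeys the rules of $S$ and projects to
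$y\circ\rho$. By compactness a tiling of $S$ lies above $y$, and $y\in Y$.

Otherwise the lengths of all gaps are bounded. Let $I$ be a gap of maximal length
$h$ among all directions, say a $j$-gap.
\begin{itemize}
\item An arrow leaving $I$ would point to a longer gap, by Lemma~\ref{comp}. So
both ends of $I$ are locked, and all the labels given by $I$ are blank.
\item If a $k$-segment of $I$ had a non-zero flag, then some $k$-segment would
have flag $1$. It would contain no element of $L_k$. Together with the integer
preceding it, it would lie in a $k$-gap of length at least $h+1$. So no site of the
slab is idle.
\end{itemize}
No constraint of the checker is dropped in this slab. By Lemma~\ref{checker},
$y\in P\subset Y$.

Finally let $x$ be periodic. Suppose some $L_j$ is empty. The only $j$-gap is then
$\ZZ$. Its sets of marks are periodic and have at most one element, so they are
empty. Component $S_j$ is then a periodic tiling of $S$, which is impossible. Thus
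every $L_j$ is periodic and non-empty, and we are in the bounded case.
\end{proof}

\begin{lemma}\label{extend}
Let $x\in X$ lie above $y$, and let $r\geq1$. There is a finite set
$\Omega\subset\ZZ^d$ such that, above every $y'\in Y$ that agrees with $y$ on
$\Omega$, there is a tiling $x'\in X$ that agrees with $x$ on $[-r,r]^D$. If
$y'\in P$, then $x'$ can be chosen periodic.
\end{lemma}

\begin{proof}
We carry out two constructions at once: the \emph{general} one, for any $y'$, and
the \emph{periodic} one, for $y'\in P$. The tiling $x$ has finitely many infinite
gaps. We increase $r$ so that their finite endpoints and their marks lie in
$(-r,r)$.

\medskip\noindent\emph{Walls.}
We choose integers $a_j<-r$ and $b_j>r$ for each $j$. If $L_j$ is unbounded above,
we take $b_j\in L_j$, and if it is unbounded below, we take $a_j\in L_j$. Let $K_j$
be the smallest interval containing $[-r,r]$ and the walls just chosen in $L_j$.
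Fix $n$ with $K_j\subset[-n,n]$ for all $j$.

In the remaining cases we put $b_j=100n$ or $a_j=-100n$, and we call these walls
\emph{new}. There is one exception: if $L_j$ consists of a single wall, we use
$10^4n$ instead of $100n$ on the side to which its arrow points.

The tiling $x'$ has the walls of $x$ lying strictly between $a_j$ and $b_j$, with
their arrows. It also has the wall $a_j$ with arrow $\leftarrow$ and the wall $b_j$
with arrow $\rightarrow$. We call the gaps in $[a_j,b_j)$ \emph{inner}. An inner
gap is either a finite gap of $x$, of length at most $2n$, or a \emph{truncated}
infinite gap of $x$. We will use the following facts.
\begin{quote}
$(*)$ An end of an inner gap that is locked in $x'$ is at the same place, and
locked, in $x$. Every truncated gap has an unlocked end.
\end{quote}

In the general construction there are no other walls, so each direction has two
infinite \emph{outer} gaps. In the periodic construction, let $N$ be a large common
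multiple of a period of $y'$ and of the lengths of all inner gaps. We repeat the
walls with period $N$, which creates outer $j$-gaps of length $N-(b_j-a_j)$. We
will fill the slabs of the inner $j$-gaps and of one outer $j$-gap, periodically in
every direction $k\neq j$, and translate these contents by the multiples of $Ne_j$.
This is consistent, since the walls and $y'\circ\rho$ are invariant under
$N\ZZ^D$, and the result is periodic.

\medskip\noindent\emph{Rulings.}
Inner gaps that are not truncated keep their rulings. Truncated gaps receive the
rulings of Lemma~\ref{ruling}~iii). These contain the old marks, and their
additional marks have absolute value at least $25n$, or $2500n$ on the exceptional
side. Outer gaps receive any ruling, without marks if they are infinite.

At $a_j$ and $b_j$, comparisons exist by Lemma~\ref{comp}~ii), as $N$ is large.
Consider a wall strictly between them, pointing from $I$ to $I'$ in $x'$. If $I'$
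is not truncated, then neither is $I$, by Lemma~\ref{comp}~i), and we keep the
comparisons of $x$. If $I'$ is truncated, we keep them on $[-n,n]$ and use the
greedy rule elsewhere. Here $|I|\leq2n$, or $|I|\leq101n$ in the exceptional case.
So on each side, at least two marks of $I$ lie strictly between $[-n,n]$ and the
nearest additional mark of $I'$. Also $|I'|\geq3|I|$. The result is therefore a
comparison. In the periodic construction we make all comparisons periodic, without
changing them on $[-n,n]$, by Lemma~\ref{comp}~iii).

\medskip\noindent\emph{Flags.}
Let $I$ be an inner $j$-gap and let $k\neq j$. Call a $k$-segment of $I$
\emph{kept} if it meets $K_k$. A kept segment is contained in a segment of $x$, and
inherits its flag. A mark separating two kept segments lies in $K_k$, so it is a
mark of $x$. The walls of $x'$ in $K_k$ are walls of $x$. They keep their labels,
which remain legal by $(*)$. In the periodic construction these flags and labels
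are repeated with period $N$. The remaining ones are set as follows.
\begin{itemize}
\item If $I$ is truncated, the other segments get flag $1$, and the other walls
are labelled with an unlocked end of $I$.
\item If $I$ is not truncated, the only other walls are the new walls and their
translates. They get the blank label, and the segments containing them get flag
$2$. All other segments get flag $1$.
\end{itemize}
In the second case segments have length at most $2n$, while each new wall is at
distance at least $99n$ from $K_k$, from its translates and from the other walls.
So in both cases a segment with flag $2$ is followed by one with flag $1$, and no
blank label lies in a segment with flag $1$.

An infinite outer gap gets flag $1$, and labels every wall with its end at
infinity. A finite outer gap gets flag $0$ and blank labels everywhere.

\medskip\noindent\emph{Components $S_j$ and $C_j$.}
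For an inner $j$-gap $I$, let $Z_I$ be the union of the cells all of whose segments
are kept. It is a finite box, and for each $j$ these boxes cover $[-r,r]^D$. We
define $\Omega$ as the union of all the sets $\rho(Z_I)$. It depends only on $x$
and $r$.

On $Z_I$ we copy $S_j$ and $C_j$ from $x$. In the periodic construction we repeat
this copy with period $N$ in the directions $k\neq j$. Each cell of $Z_I$ lies in a
cell of $x$ and has the same letters, so the rules of $S_j$ hold there. Any other
cell can be filled by restricting a tiling of $S$ above $y'$. For finite cells we
fix one filling for each shape and each pattern of letters, so that periodicity is
preserved.

All the remaining sites of an inner slab are idle, and we give them one fixed symbol
of the checker. Consider a constraint of $C_j$, attached to a site $z$ of this
slab, that is not dropped in $x'$. Up to a translation, all the sites of the slab
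within distance $R$ of $z$ lie in $Z_I$ and are not idle. Their letters, flags and
symbols are those of $x$. Whether a site of a slab is idle does not depend on its
$j$th coordinate, so the slab of $z$ in $x$ has no idle site within distance $R$
either. For each $k\neq j$, both $z_k-1$ and $z_k$ lie in kept segments, so $z_k$
is not an additional mark. By $(*)$, if the constraint is initial or final, it
belongs to an end that is locked in $x$, and $z$ is a corner in $x'$ exactly when
it is one in $x$. Hence the very same constraint is imposed in $x$, and it holds.

It remains to fill $C_j$ in the outer slabs. In the general construction all their
sites are idle. In the periodic construction $y'\in P$ and $N$ is large, so
Lemma~\ref{checker} provides a periodic solution of all the constraints.

We have built a tiling $x'$ above $y'$, and no component has changed on
$[-r,r]^D$.
\end{proof}

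\begin{proof}[Proof of Theorem~\ref{main}]
There is a tiling above every $y\in Y$: use no walls, no marks, flag $1$
everywhere, and a tiling of $S$ above $y$ in each $S_j$. With Lemma~\ref{sound},
this shows that $X$ simulates $Y$ and that $\pi(\Per(X))\subset P$.
Lemma~\ref{extend} gives a). Applied with $y'=y$, it gives c), and hence b).

If $\pi(x)\in\overline P$, every neighborhood of $x$ contains a tiling above some
element of $P$ by a), and thus a periodic tiling by c). The converse inclusion
follows from b) and the continuity of $\pi$.
\end{proof}

\section{Dense periodicity and recursive enumerability}\label{S:dense}

We say that $Y\subset A^{\ZZ^d}$ is a \emph{factor of a subaction} of a tiling
system $X$ of dimension $D\geq d$ if some continuous map from $X$ onto $Y$ commutes
with the translations of the first $d$ coordinates. This is weaker than being
simulated by $X$.

\begin{theorem}\label{char}
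For a subshift $Y$ of dimension $d$, the following are equivalent:
\begin{enumerate}[i)]
\item $Y$ is a factor of a subaction of a tiling system, of any dimension, with
dense periodic tilings;
\item $Y$ is simulated by a tiling system of dimension $d+1$ with dense periodic
tilings;
\item $Y$ is effective and contains a dense r.e.\ set of periodic configurations.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(ii)\Rightarrow(i)$ is immediate. For $(iii)\Rightarrow(ii)$, close
the dense set under translations and apply Theorem~\ref{main}.

Assume $(i)$. By compactness, the map from $X$ onto $Y$ is given by a local rule. A
pattern is absent from $Y$ exactly when, for some large $n$, no pattern on
$[-n,n]^D$ that obeys the rules of $X$ is mapped onto it. So $Y$ is effective. The
periodic tilings of $X$ can be enumerated, and their images form a dense r.e.\ set
of periodic configurations of $Y$.
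\end{proof}

Condition $(iii)$ implies that $Y$ has a decidable language, and one might expect
decidability and density to be enough. They are not.

\begin{theorem}\label{sharp}
There is a one-dimensional subshift with a decidable language and dense periodic
configurations that does not satisfy the conditions of Theorem~\ref{char}.
\end{theorem}

\begin{proof}
For $e\geq1$ and $w\in\{a,b,c\}^\ZZ$, let $w^{[e]}$ be obtained by inserting $0^e$
after each letter of $w$. Run the $e$th program that enumerates periodic
configurations over $\{0,a,b,c\}$. Suppose it lists a translate of some $w^{[e]}$,
for the first time at step $t$. Let $v_e$ then be the factor of $w$ of length $t+2$
that starts at the first non-zero letter to the right of the origin, and let
$Z_e\subset\{a,b,c\}^\ZZ$ consist of the sequences avoiding $v_e$. If this never
happens, let $Z_e$ be the full shift. Let $Y$ be the closure of the set of translates
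of all the $w^{[e]}$ with $e\geq1$ and $w\in Z_e$. Taking the closure adds only
configurations with at most one non-zero letter.

Choose $g\in\{a,b,c\}$ different from the first and last letters of $v_e$. If a word
$w$ avoids $v_e$, so does the periodic sequence that repeats $wg^{|v_e|}$. Hence the
words of $Z_e$ are exactly those avoiding $v_e$, and periodic configurations are
dense in $Y$.

Every word with at most one non-zero letter occurs in $Y$. Any other word can occur
only if it is a factor of some configuration of the form $w^{[e]}$. It then
determines $e$ and the word $w'$ formed by its non-zero letters. Running the $e$th
program for $|w'|$ steps tells us whether $w'$ occurs in $Z_e$. So the language of
$Y$ is decidable.

Suppose finally that the $e$th program lists a dense subset of $Y$. It lists a
configuration in which two non-zero letters are separated by exactly $0^e$, and this
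must be a translate of some $w^{[e]}$. The first configuration of this form that it
lists contains $v_e$ in its non-zero letters, so it is not in $Y$. This is a
contradiction.
\end{proof}

Openness lets us preserve transitivity too, at the cost of one more dimension.

\begin{corollary}\label{chaos}
A subshift $Y$ of dimension $d$ is simulated by a transitive tiling system with dense
periodic tilings if and only if $Y$ is transitive, is effective, and contains a dense
r.e.\ set of periodic configurations. Dimension $d+2$ suffices.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{char}, since a simulation carries transitivity
over to $Y$. Conversely, take $X$ from Theorem~\ref{main} with $P$ dense. The
sequences $(x_n)_{n\in\ZZ}$ of tilings of $X$ that all have the same image under
$\pi$ form a tiling system $X'$ of dimension $d+2$, which simulates $Y$.

A non-empty basic open set $U$ of $X'$ is given by conditions $x_n\in U_n$ for
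$|n|\leq r$. Its image in $Y$ is $\bigcap_n\pi(U_n)$, which is open, and so contains
some $y\in P$. Choose a periodic $x_n\in U_n$ above $y$ for each $|n|\leq r$, and
repeat these layers with period $2r+1$. This gives a periodic tiling in $U$.

If $V$ is another such set, some $y\in Y$ lies in the image of $U$ and in a translate
of the image of $V$. Above $y$, we can realize both patterns in two disjoint ranges
of layers.
\end{proof}

Wang's algorithm decides the language of any tiling system with dense periodic
tilings. No computable time bound covers all these systems, even in the plane.
Kharlampovich, Myasnikov and Sapir \cite{KMS} proved the corresponding statement for
finitely presented residually finite groups.

\begin{corollary}
For every computable $f$, there is a two-dimensional tiling system with dense periodic
tilings whose language cannot be decided in time $O(f)$.
\end{corollary}

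\begin{proof}
Let $L$ be an infinite decidable set of positive integers. Let $Y$ be the closure of
the set of translates of the periodic configurations that repeat $10^n$, for $n\in L$.
It is defined by forbidding $10^n1$ for $n\notin L$, and $10^n10^{n+1}$ and
$0^{n+1}10^n1$ for all $n$. By Theorem~\ref{char}, it is simulated by a planar system
$X$ with dense periodic tilings. Now $n\in L$ exactly when some row of $n+2$ tiles
projecting to $10^n1$ occurs in $X$. So $L$ can be decided with $2^{O(n)}$ queries of
size $O(n)$ to the language of $X$. It remains to choose $L$ hard enough, using the
time hierarchy theorem.
\end{proof}

\section*{Conclusion}

The periodic tilings of a simulation can be prescribed freely, within the limits set
by computability. In particular, requiring dense periodic tilings restricts the
simulated subshift in only one way: it must have a dense set of periodic
configurations that can be enumerated.

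Our method has three limits. We do not know whether dimension $d+1$ suffices in
Corollary~\ref{chaos}. We control which periodic configurations lift, but not the
periods of their lifts, which are subject to the complexity bounds of \cite{JV10}.
Finally, the distance at which we close up a pattern grows with the pattern, so the
construction does not settle the main open question on periodic tilings: whether every
strongly irreducible tiling system of dimension three has one
\cite[Problem 7.5]{Hochman25}.

\end{document}
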